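\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cSU}{{\mathcal{SU}}}
\newcommand{\CH}{{\mathrm{CH}}}
\newcommand{\uCH}{\underline{\mathrm{CH}}}
\newcommand{\Pic}{{\mathrm{Pic}}}
\newcommand{\Gr}{{\mathrm{Gr}}}
\newcommand{\ov}{\overline}
\newcommand{\lrar}{\longrightarrow}

\begin{document}
\baselineskip=16pt

\title[The Abel-Jacobi isomorphism for one cycles]{A short proof of the
Abel-Jacobi isomorphism for one cycles on log resolutions of the moduli
space $\cSU_C(r,L)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

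\begin{abstract}
We give a short proof of Iyer's theorem on the Abel-Jacobi map for relative
one cycles on Kirwan's log resolution of $\cSU_C(2,\cO_C)$, and for one
cycles on $\cSU_C(r,\cO(x))$. A Grassmann bundle over the stable locus
becomes an open subset of a Grassmannian once a single divisor is removed.
This divisor has the same zero cycles as the curve $C$, and a decomposition
of the diagonal reduces the injectivity of the Abel-Jacobi map to Abel's
theorem on $C$. The argument does not depend on the rank, the determinant or
the resolution. In particular, the Abel-Jacobi map on rational one cycles of
$\cSU_C(r,\cO(x))$ is an isomorphism in every rank.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C$ be a smooth connected projective curve over $\CC$, of genus
$g\geq 2$, and let $L$ be a line bundle on $C$. For $r\geq 2$, write
$X=\cSU_C(r,L)$ for the moduli space of semistable bundles of rank $r$ with
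determinant $L$. It is an irreducible projective variety of dimension
$n=(r^2-1)(g-1)$, and the stable bundles form a smooth open subset $U$.
Throughout, Chow groups and cohomology groups have rational coefficients, and
we omit Tate twists. The intermediate Jacobian of a rational Hodge structure
$H$ of weight $2p-1$ is $IJ(H)=H_\CC/(F^pH_\CC+H)$. Thus
$IJ(H^1(C))=Jac(C)\otimes\Q$.

For $x\in C$ and $g\geq 3$, the following are known:
\begin{align*}
H^3(\cSU_C(r,\cO(x))) &\simeq H^1(C) && \text{\cite{Na-Ra}},\\
\CH^2(\cSU_C(2,\cO(x)))_{\hom} &\simeq Jac(C)\otimes\Q && \text{\cite{BKN}},\\
\CH_1(\cSU_C(2,\cO(x))) &\simeq \CH_0(C) && \text{\cite{Ch-Hw}, \cite{LLP}}.
\end{align*}
When $U\neq X$, choose a smooth projective compactification $\ov X$ of $U$
whose boundary $\ov Y=\bigcup\ov Y_i$ is a simple normal crossing divisor.
When $U=X$, put $\ov X=X$ and $\ov Y=\emptyset$. The relative Chow group
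$\uCH^{n-1}(\ov X,\ov Y)$ of Kerr and Lewis \cite{K-L} carries an Abel-Jacobi
map $AJ^c$ on its null-homologous part, with values in the intermediate
Jacobian of $H^{2n-3}_c(U)$. The definitions are recalled in
\S\ref{appendix}. Iyer \cite{Iy} studied this map for Kirwan's resolution
\cite{Ki} of $\cSU_C(2,\cO_C)$, and raised the question of other
determinants. We prove:

\begin{theorem}\label{main}
Assume that $\deg L$ is prime to $r$, or that $(r-1)(g-1)\geq 3$. Then
$H^{2n-3}_c(U)$ is a pure Hodge structure isomorphic to $H^1(C)$. For every
pair $(\ov X,\ov Y)$ as above, $AJ^c$ induces an isomorphism
$$
\frac{\uCH^{n-1}(\ov X,\ov Y)_{\hom}}{\uCH^{n-1}(\ov Y,1)^{\circ}}
\stackrel{\simeq}{\lrar} IJ(H^{2n-3}_c(U))\simeq Jac(C)\otimes\Q .
$$
\end{theorem}

The cases $L=\cO(x)$ and $(r,L)=(2,\cO_C)$ give the two assertions of
\cite[Theorem 1.1]{Iy}, where only surjectivity is claimed in the first.

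\begin{corollary}\label{cor}
a) For $r\geq 2$, $g\geq 2$ and $x\in C$, the Abel-Jacobi map
$$
\CH_1(\cSU_C(r,\cO(x)))_{\hom}\lrar Jac(C)\otimes\Q
$$
is an isomorphism.

b) For $g\geq 4$, the isomorphism of Theorem \ref{main} holds on Kirwan's log
resolution $(\ov X,\ov Y)$ of $\cSU_C(2,\cO_C)$.
\end{corollary}

The argument in \cite{Iy} looks for generators of $\CH_1(\ov X)$. It relies
on Hecke curves and their tangent directions, Koll\'ar's theorem on Chow
generation, intersection cohomology, and the geometry of the resolutions of
Seshadri and Kirwan. None of these is used here. Instead of generating one
cycles, we detect them by restriction to divisors. After twisting $L$,
consider the Grassmann bundle $P\to U$ of $(r-1)$-dimensional spaces of
sections. Outside one irreducible divisor $D$, it is an open subset of a
Grassmannian. So a one cycle on a compactification of $P$ is determined by
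its restrictions to $D$, to a Schubert divisor, and to the boundary. A
relative cycle vanishes on the boundary by definition. The Schubert divisor
sees only a degree, and $D$ sees only a divisor class on $C$. This gives
injectivity (\S\ref{inj}). The Gysin sequence of $D$ computes $H^3(U)$
(\S\ref{HL}), and surjectivity follows by cutting with hyperplanes
(\S\ref{surj}).

The ingredients have well-known sources. Presenting a bundle as an extension
of its determinant by a trivial bundle goes back to Serre and Atiyah
\cite{At}, and is the classical way to see that $X$ is unirational. In rank
two, $D$ corresponds to the exceptional divisor of the first blow-up in the
work of Bertram \cite{Be} and Thaddeus \cite{Th}. The whole chain of Thaddeus
flips was applied to Chow groups in odd degree in \cite{BKN}, \cite{Ma} and
\cite{FHP}; we need no flips. Lemma \ref{diagonal} is the decomposition of
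the diagonal of Bloch and Srinivas \cite{BS}, with its support made explicit.
The computation of $H^3(U)$ is due to Narasimhan and Ramanan \cite{Na-Ra} in
the coprime case, and to Arapura and Sastry \cite{Ar-Sa} otherwise, under
bounds on the genus. We reprove it, since it follows quickly from the same
geometry. The use of linear sections to polarize $H^3(U)$ is from
\cite{Ar-Sa}, and cutting codimension two cycles to obtain surjectivity is
the method of \cite[\S 2]{Iy}.

\section{A Grassmann bundle over the stable locus}\label{geometry}

From now on the hypothesis of Theorem \ref{main} is in force. It is needed
only for the following observation. A point of $X-U$ is represented by a sum
of two semistable bundles of equal slope and of ranks $r_1+r_2=r$. Such sums
with determinant $L$ depend on at most $(r_1^2+r_2^2)(g-1)+2-g$ parameters,
so they have codimension at least $2r_1r_2(g-1)-1$. Hence $X-U$ is empty or
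has codimension at least $5$. Fix a projective embedding of $X$. A general
three dimensional linear section of $X$ is then a smooth connected projective
threefold contained in $U$. We denote it by
$$
i:T\hookrightarrow U .
$$

\subsection{Spaces of sections and extensions}

Tensoring with a line bundle, we may take $\deg L$ as large as we like. In
particular, we assume that $H^1(E(-x-y))=0$ for all $E\in U$ and $x,y\in C$.
Then $N=h^0(E)$ is independent of $E$, and $H^0(E)\to E_x\oplus E_y$ is onto
for $x\neq y$. Put
\begin{align*}
P&=\{(E,\Lambda): E\in U,\ \Lambda\subset H^0(E),\ \dim\Lambda=r-1\},\\
I&=\{(E,\Lambda,\ell,x): (E,\Lambda)\in P,\ \ell\in\PP(\Lambda),\ x\in C,\
\ell\subset H^0(E(-x))\}.
\end{align*}
No Poincar\'e bundle is needed to construct these varieties. Indeed, $U$ is
the base of a principal $PGL_N$-bundle, which parametrises stable bundles
with a basis of $H^0(E)$ up to scalars \cite[Corollary 4.3.5]{H-L}. Then
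$\pi:P\to U$ is the associated bundle with fibre $\Gr(r-1,N)$, and $I$ is
closed in the product of $C$ with an associated flag bundle. The map $\pi$ is
smooth and projective, of relative dimension $k=(r-1)(N-r+1)>0$. The map
$I\to U\times C$ is also smooth and projective, and its fibres are Grassmann
bundles over the spaces $\PP(H^0(E(-x)))$. So $I$ is smooth and irreducible.

Let $D\subset P$ be the image of $I$. Its complement $V=P-D$ consists of the
pairs for which $\Lambda\otimes\cO_C\to E$ is a subbundle.

\begin{lemma}\label{pairs}
a) $D$ is an irreducible divisor, and $I\to D$ is birational.

b) $V$ is isomorphic to an open subset of $G=\Gr(r-1,H^1(C,L^{-1}))$, whose
complement has codimension at least two. In particular, $U$ is unirational.
\end{lemma}

\begin{proof}
a) Fix $E$. Vanishing at a point imposes $r$ conditions on a section, and
vanishing at two points imposes $2r$. So the triples $(\Lambda,\ell,x)$ form
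a variety of dimension $k+(r-2)+1-r=k-1$. The pairs of distinct triples
$(\Lambda,\ell,x)$, $(\Lambda,\ell',x')$ depend on
\begin{align*}
k+(r-2)+2-2r&\leq k-2 &&\text{parameters if }\ell=\ell',\\
k+2(r-2)+2-2r&= k-2 &&\text{parameters if }\ell\neq\ell'.
\end{align*}
Hence $\dim I=\dim P-1$, and $I\to D$ is generically injective.

b) A point of $V$ gives an extension
$$
0\to\Lambda\otimes\cO_C\to E\to L\to 0,
$$
where the identification of the quotient with $L$ is unique up to a scalar.
Its class is a linear map $e:\Lambda^*\to H^1(L^{-1})$. A nonzero element of
$\ker e$ would extend to a nonzero map $E\to\cO_C$, which stability forbids.
So $e$ is injective, and the pair $(E,\Lambda)$ is determined up to
isomorphism by the point $e(\Lambda^*)$ of $G$. Conversely, the subspaces
$S\in G$ carry a tautological family of extensions of $L$ by
$S^*\otimes\cO_C$. On the open set where the middle term is stable, this
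family defines a bijective morphism to $V$. It is an isomorphism because $V$
is smooth.

A relatively ample line bundle on $P$ and $\pi^*\cO_X(1)$ are independent in
$\Pic(P)\otimes\Q$. To see this, take degrees on a curve in a fibre of $\pi$,
and on a complete curve lying over a curve in $T$. Since $D$ is irreducible,
$\Pic(V)\otimes\Q\neq 0$. But $\Pic(G)=\mathbb Z$, so $G-V$ contains no
divisor.
\end{proof}

\subsection{Compactifications}

Choose smooth projective compactifications $\ov P$ of $P$ and $\ov I$ of $I$,
on which the projections extend to morphisms
$$
C\stackrel{q}{\longleftarrow}\ov I\stackrel{f}{\lrar}\ov P
\stackrel{\pi}{\lrar}\ov X .
$$
By properness, $\pi^{-1}(U)=P$ and $f^{-1}(P)=I$. Fix an ample class $h$ on
$\ov P$, and let $\delta>0$ be the degree of $h^k$ on a general fibre of
$\pi$. The projection formula gives, in Chow groups and in cohomology,
\begin{equation}\label{proj}
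\pi_*(h^k\cdot\pi^*z)=\delta z .
\end{equation}

\begin{lemma}\label{zero}
The maps $q_*:\CH_0(\ov I)\to\CH_0(C)$ and $q^*:H^1(C)\to H^1(\ov I)$ are
isomorphisms.
\end{lemma}

\begin{proof}
Factor $q$ as $\ov I\to\ov X\times C\to C$. Both maps have irreducible
unirational general fibres, and the assertion is standard for any such map
$\phi:M\to B$ of smooth projective varieties. Indeed, any zero cycle $z$ on
$M$ can be moved into general fibres, and all points of such a fibre are
rationally equivalent. So cutting $\phi^*\phi_*z$ down to a zero cycle by
hyperplanes gives a positive multiple of $z$. Thus $\phi_*$ is injective, and
it is clearly onto. The Albanese map of $M$ contracts the general fibres, so
it factors through $B$. This gives the claim on $H^1$.
\end{proof}

\section{Hard Lefschetz isomorphism for the degree three cohomology of the
stable locus}\label{HL}

We use two general results. First, if $M$ is smooth, then $H^j(M)$ has
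weights $\geq j$, and $W_jH^j(M)$ is the image of the $j$-th cohomology of
any smooth compactification \cite[3.2.15, 3.2.17]{De}. Second, let $M$ be a
smooth connected locally closed subvariety of a projective space, and let
$M'$ be a general linear section of dimension $d$. Then $H^j(M)\to H^j(M')$
is bijective for $j<d$ and injective for $j=d$
\cite[Part II, \S 1.2]{GM}.

\begin{lemma}\label{lefschetz}
a) $H^1(U)=0$, and $H^3(U)$ is pure of weight three.

b) The map $i_*i^*:H^3(U)\to H^3(T)\to H^{2n-3}_c(U)$ is an isomorphism of
Hodge structures.

c) The natural map $IJ(H^{2n-3}_c(U))\to IJ(H^{2n-3}(\ov X))$ is injective.
\end{lemma}

\begin{proof}
We have $H^1(U)\simeq H^1(T)$ and $H^3(U)\hookrightarrow H^3(T)$. So $H^1(U)$
and $H^3(U)$ are pure, and are quotients of $H^1(\ov X)$ and $H^3(\ov X)$.
Since $\ov X$ is unirational, $H^1(\ov X)=0$. This proves a).

As $H^5(T)$ is dual to $H^1(T)=0$, all of $H^3(T)$ is primitive. By the
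Hodge-Riemann relations, the cup product is nondegenerate on the sub-Hodge
structure $i^*H^3(U)$. By Poincar\'e duality on $U$, this is b).

The map $H^{2n-3}_c(U)\to H^{2n-3}(\ov X)$ is dual to the surjection
$H^3(\ov X)\to H^3(U)$, so it is injective. It splits because its target is
polarizable. This gives c).
\end{proof}

Consider the correspondence from $C$ to $\ov X$ given by
$$
\Theta(a)=\pi_*(h^k\cdot f_*q^*a).
$$
It maps $\CH^1(C)$ to $\CH^2(\ov X)$, and $H^1(C)$ to $H^3(\ov X)$.

\begin{proposition}\label{H3}
The map $\theta:H^1(C)\to H^3(U)$, $a\mapsto\Theta(a)|_U$, is an isomorphism
of Hodge structures.
\end{proposition}

\begin{proof}
For $\pi:P\to U$, the sheaves $R^1\pi_*\Q$ and $R^3\pi_*\Q$ vanish, and
$R^2\pi_*\Q$ is constant, generated by $h$. Since $H^1(U)=0$, the Leray
spectral sequence shows that $\pi^*:H^3(U)\to H^3(P)$ is onto. By
\eqref{proj}, both $\pi^*$ and $\pi_*(h^k\cdot\,-):H^3(P)\to H^3(U)$ are
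isomorphisms. In particular $H^3(P)$ is pure. By Lemma \ref{zero}, it remains
to show that $f_*$ induces an isomorphism $H^1(\ov I)\to H^3(P)$.

Let $D^0\subset D$ be a dense open set over which $I\to D$ is an isomorphism,
and put $P^0=V\cup D^0$. Restriction is injective on $H^1(\ov I)$. It is also
injective on $H^3(P)$, because $P-P^0$ has codimension at least two.
Therefore
$$
H^1(\ov I)\simeq W_1H^1(D^0),\qquad H^3(P)\simeq W_3H^3(P^0).
$$
Under these identifications, $f_*$ is the middle map of the Gysin sequence
$$
H^2(V)\lrar H^1(D^0)\lrar H^3(P^0)\lrar H^3(V),
$$
which raises weights by two. By Lemma \ref{pairs} b), the group
$H^2(V)=H^2(G)$ is pure of weight two, and $W_3H^3(V)$ is a quotient of
$H^3(G)=0$. So the outer terms have no graded piece of weight three. Hence
$W_1H^1(D^0)\to W_3H^3(P^0)$ is an isomorphism.
\end{proof}

Combining the last two results, we obtain an isomorphism
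\begin{equation}\label{target}
i_*i^*\theta:\ Jac(C)\otimes\Q\stackrel{\simeq}{\lrar} IJ(H^{2n-3}_c(U)).
\end{equation}

\section{Surjectivity of the Abel-Jacobi map for relative one
cycles}\label{surj}

Let $\rho:\uCH^{n-1}(\ov X,\ov Y)\to\CH_1(\ov X)$ be the forgetful map. By
property (R2) of \S\ref{appendix} and Lemma \ref{lefschetz} c), we have a
commutative diagram whose bottom row is injective:
\begin{equation}\label{square}
\begin{array}{ccc}
\uCH^{n-1}(\ov X,\ov Y)_{\hom}&\stackrel{\rho}{\lrar}&\CH_1(\ov X)_{\hom}\\[3pt]
\downarrow AJ^c&&\downarrow AJ\\[3pt]
IJ(H^{2n-3}_c(U))&\hookrightarrow&IJ(H^{2n-3}(\ov X)).
\end{array}
\end{equation}

\begin{proposition}\label{onto}
The map $AJ^c$ is surjective.
\end{proposition}

\begin{proof}
Let $a\in\CH^1(C)_{\hom}=Jac(C)\otimes\Q$. Represent $\Theta(a)|_T$ by a one
cycle $z$ on $T$. It is null-homologous on $T$, and $T$ is disjoint from
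$\ov Y$. So by (R3) it defines a class
$\xi\in\uCH^{n-1}(\ov X,\ov Y)_{\hom}$ with $\rho(\xi)=z$. The usual
Abel-Jacobi maps commute with correspondences between smooth projective
varieties. Hence $AJ(z)$ is the image of $i_*i^*\theta(a)$ under the bottom
row of \eqref{square}. It follows that $AJ^c(\xi)=i_*i^*\theta(a)$, and we
conclude by \eqref{target}.
\end{proof}

\section{Restriction of one cycles to divisors and the Abel-Jacobi
isomorphism}\label{inj}

\subsection{A decomposition of the diagonal}

\begin{lemma}\label{diagonal}
Let $M$ be a smooth connected projective variety, and let $A\subset M$ be a
nonempty open set isomorphic to an open subset of $\A^m$. Let $f_j:Z_j\to M$
be finitely many morphisms from smooth projective varieties, whose images
have union $M-A$. If $w\in\CH_1(M)$ satisfies $f_j^*w=0$ for all $j$, then
$w=0$.
\end{lemma}

\begin{proof}
We may assume that $A$ contains the origin $o$ of $\A^m$. The map
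$(t,v)\mapsto tv\in A\subset M$ is defined on an open subset of
$\A^1\times A$ containing $\{0,1\}\times A$. The closure of its graph in
$\A^1\times A\times M$ is thus a rational equivalence, on $A\times M$,
between the diagonal and $A\times\{o\}$. With rational coefficients, a proper
surjective map is surjective on Chow groups. So the localization sequence
gives
$$
\Delta_M=M\times\{o\}+\sum_j(f_j\times 1)_*\Gamma_j,
\qquad\Gamma_j\in\CH_m(Z_j\times M).
$$
Apply this correspondence to $w$. The first term acts as zero on cycles of
positive dimension. Hence $w=\sum_j\Gamma_{j*}(f_j^*w)=0$.
\end{proof}

\begin{proposition}\label{detect}
Let $z\in\CH_1(\ov X)_{\hom}$. Suppose that $AJ(z)=0$, and that
$z|_{\ov Y_i}=0$ in $\CH_0(\ov Y_i)$ for every $i$. Then $z=0$.
\end{proposition}

\begin{proof}
Put $w=h^k\cdot\pi^*z\in\CH_1(\ov P)_{\hom}$. By \eqref{proj}, it is enough
to show that $w=0$. Let $\Sigma\subset G$ be the Schubert divisor, whose
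complement is an affine space. We apply Lemma \ref{diagonal} to
$A=V-\Sigma\subset\ov P$. The complement of $A$ is the union of
$\pi^{-1}(\ov Y)$, the closure of $V\cap\Sigma$, and $f(\ov I)$. We treat
these in turn.

1) Let $Z$ be a resolution of an irreducible component of $\pi^{-1}(\ov Y)$.
The map $Z\to\ov X$ factors through some $\ov Y_i$. So $z$, and therefore
$w$, pulls back to zero on $Z$.

2) Let $Z$ be a resolution of the closure of $V\cap\Sigma$. It is a rational
variety, so $\CH_0(Z)=\Q$. The pullback of $w$ is a zero cycle of degree
zero, so it vanishes.

3) The divisor class $q_*f^*w$ on $C$ is the image of $z$ under a
correspondence. So it has degree zero and trivial Abel-Jacobi invariant, and
it vanishes by Abel's theorem. By Lemma \ref{zero}, the zero cycle $f^*w$
vanishes too.
\end{proof}

\subsection{Proof of main theorem}

Lemma \ref{lefschetz} b) and Proposition \ref{H3} identify $H^{2n-3}_c(U)$
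with $H^1(C)$. The map $AJ^c$ is onto by Proposition \ref{onto}. Let
$\xi\in\uCH^{n-1}(\ov X,\ov Y)_{\hom}$. By (R1), the cycle $\rho(\xi)$
restricts to zero on every $\ov Y_i$. So \eqref{square} and Proposition
\ref{detect} give
$$
AJ^c(\xi)=0\iff AJ(\rho(\xi))=0\iff\rho(\xi)=0 .
$$
By the exact sequence in (R1), the last condition says that $\xi$ comes from
$\uCH^{n-1}(\ov Y,1)^{\circ}$. Thus $AJ^c$ descends to the quotient in
Theorem \ref{main}, and is bijective on it. \qed

\begin{remark}
In \cite[\S 8.1]{Iy}, the restriction map
$\CH_1(\ov X)\to\uCH^{n-1}(\ov Y)$ is asserted to vanish. This cannot hold as
stated, since a curve cut out by ample divisors has positive degree on each
$\ov Y_i$. The proof above needs no such statement. It concerns only those
cycles whose restriction to the boundary is zero.
\end{remark}

\section{Appendix: The formal properties of relative Chow
groups}\label{appendix}

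We recall the objects in the statement of Theorem \ref{main}, following
\cite{K-L} and Lewis's appendix to \cite{Iy}. Put $\ov Y^{[0]}=\ov X$. For
$t\geq 1$, let $\ov Y^{[t]}$ be the disjoint union of the $t$-fold
intersections of the $\ov Y_i$. Bloch's groups $z^p(\ov Y^{[t]},s)$ of cycles
in good position form a double complex. Its differentials are Bloch's
boundary $\partial$ and the alternating sum of the restriction maps. The
group $\uCH^p(\ov X,\ov Y)$ is the cohomology of the total complex along
$s=t$. So a class is represented by a cocycle $(z_0,z_1,\ldots)$ with
$z_t\in z^p(\ov Y^{[t]},t)$, and its image under $\rho$ is the class of
$z_0$. The columns $t\geq 1$ compute the groups $\uCH^p(\ov Y,\bullet)$. We
have used only the following properties, which come with the construction.

\smallskip
(R1) The sequence
$$
\uCH^p(\ov Y,1)\lrar\uCH^p(\ov X,\ov Y)\stackrel{\rho}{\lrar}\CH^p(\ov X)
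$$
is exact; it is obtained by separating the column $t=0$. A class in the image
of $\rho$ restricts to zero in each $\CH^p(\ov Y_i)$, because the cocycle
condition includes $z_0|_{\ov Y^{[1]}}=\pm\partial z_1$.

\smallskip
(R2) There is a cycle class map to $H^{2p}(\ov X,\ov Y)=H^{2p}_c(U)$. On its
kernel $\uCH^p(\ov X,\ov Y)_{\hom}$ there is an Abel-Jacobi map $AJ^c$ to
$$
\mathrm{Ext}^1_{\mathrm{MHS}}\big(\Q,H^{2p-1}_c(U,\Q(p))\big),
$$
which equals $IJ(H^{2p-1}_c(U))$ when this cohomology is pure of weight
$2p-1$. Both maps are compatible, through $\rho$, with the usual maps on
$\ov X$.

\smallskip
(R3) A cycle $z$ on $\ov X$ with support disjoint from $\ov Y$ defines the
cocycle $(z,0,0,\ldots)$. The cycle class of this cocycle is the class of $z$
in $H^{2p}_c(U)$.

\smallskip
Finally, $\uCH^{n-1}(\ov Y,1)^{\circ}$ is the inverse image of
$\uCH^{n-1}(\ov X,\ov Y)_{\hom}$ under the first map in (R1). The quotient in
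Theorem \ref{main} is taken by its image. When $\ov Y$ is empty, one recovers
the usual Chow group and Abel-Jacobi map.

\begin{thebibliography}{Ch-Hw}

\bibitem[Ar-Sa]{Ar-Sa} D. Arapura, P. Sastry, \emph{Intermediate Jacobians
and Hodge structures of moduli spaces}, Proc. Indian Acad. Sci. Math. Sci.
110 (2000), 1--26; arXiv:math/9908037.

\bibitem[At]{At} M. F. Atiyah, \emph{Vector bundles over an elliptic curve},
Proc. London Math. Soc. (3) 7 (1957), 414--452.

\bibitem[BKN]{BKN} V. Balaji, A. D. King, P. E. Newstead, \emph{Algebraic
cohomology of the moduli space of rank 2 vector bundles on a curve}, Topology
36 (1997), 567--577.

\bibitem[Be]{Be} A. Bertram, \emph{Moduli of rank-2 vector bundles, theta
divisors, and the geometry of curves in projective space}, J. Differential
Geom. 35 (1992), 429--469.

\bibitem[BS]{BS} S. Bloch, V. Srinivas, \emph{Remarks on correspondences and
algebraic cycles}, Amer. J. Math. 105 (1983), 1235--1253.

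\bibitem[Ch-Hw]{Ch-Hw} I. Choe, J.-M. Hwang, \emph{Chow group of 1-cycles on
the moduli space of vector bundles of rank 2 over a curve}, Math. Z. 253
(2006), 281--293.

\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES
40 (1971), 5--57.

\bibitem[FHP]{FHP} L. Fu, V. Hoskins, S. Pepin Lehalleur, \emph{Motives of
moduli spaces of bundles on curves via variation of stability and flips},
arXiv:2011.14872.

\bibitem[GM]{GM} M. Goresky, R. MacPherson, \emph{Stratified Morse theory},
Springer, 1988.

\bibitem[H-L]{H-L} D. Huybrechts, M. Lehn, \emph{The geometry of moduli
spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Iy]{Iy} J. N. Iyer, \emph{The Abel-Jacobi isomorphism for one cycles
on Kirwan's log resolution of the moduli space $\cSU_C(2,\cO_C)$}, with an
appendix by J. Lewis, arXiv:1010.0092.

\bibitem[K-L]{K-L} M. Kerr, J. D. Lewis, \emph{The Abel-Jacobi map for higher
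Chow groups, II}, Invent. Math. 170 (2007), 355--420.

\bibitem[Ki]{Ki} F. Kirwan, \emph{On the homology of compactifications of
moduli spaces of vector bundles over a Riemann surface}, Proc. London Math.
Soc. (3) 53 (1986), 237--266.

\bibitem[LLP]{LLP} D. Li, Y. Lin, X. Pan, \emph{A note on 1-cycles on the
moduli space of rank-2 bundles over a curve}, C. R. Math. Acad. Sci. Paris
357 (2019), 209--211.

\bibitem[Ma]{Ma} E. Mayanskiy, \emph{Chow groups of moduli spaces of rank 2
vector bundles on curves with determinant of odd degree}, arXiv:1111.2986.

\bibitem[Na-Ra]{Na-Ra} M. S. Narasimhan, S. Ramanan, \emph{Deformations of
the moduli space of vector bundles over an algebraic curve}, Ann. of Math.
(2) 101 (1975), 391--417.

\bibitem[Th]{Th} M. Thaddeus, \emph{Stable pairs, linear systems and the
Verlinde formula}, Invent. Math. 117 (1994), 317--353.

\end{thebibliography}

\end{document}
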